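\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Besov}{B^{\alpha}_{\infty,\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of Adaptive Resolution\\ for Finite-Rank Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-rank Gaussian process priors with a random grid resolution are known to contract at the minimax rate up to logarithmic factors. Kim, Bhattacharya and Pati proved this for the finite element approximation of a Mat\'ern process and for the grid interpolant of a squared-exponential process with random bandwidth. We give a short, self-contained proof of both theorems under the same assumptions. It rests on one finite-dimensional inequality for the posterior risk under a mixture of Gaussian priors, obtained by a change of measure from the Bayesian joint law. Each application then needs only a bound on a determinant and an approximation of the true function. No small-ball probabilities, metric entropy, chaining or general contraction theorems are used. The conclusions are slightly stronger than the original ones: they bound the expected posterior loss, and in the finite element case the bound has no logarithmic factor.
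\end{abstract}

\section{Introduction}

Gaussian process (GP) regression becomes much cheaper when the process is replaced by a piecewise linear function on a grid. Two common ways to assign the nodal values are to discretize the stochastic partial differential equation (SPDE) of a Mat\'ern field \citep{lindgren}, and to evaluate a parent GP at the nodes \citep{maatouk}. In both cases the resolution $N$ limits which functions the prior can approximate. \citet[Theorems 3.3 and 3.4]{kim} showed that a heavy-tailed prior on $N$ removes this limitation: for an $\alpha$-smooth truth on $[0,1]^d$, the posterior contracts at the rate $n^{-\alpha/(2\alpha+d)}$ up to logarithmic factors.

Their proofs verify the prior mass, sieve and entropy conditions of the general theory \citep{vv08}. The SPDE case uses the entropy of Sobolev balls, the link between entropy and small-ball probabilities, and Borell's inequality. The interpolation case uses the small-ball estimates and the sieve of \citet{vv09}, together with chaining. Later work on a related finite-rank model also reduces to these results on the parent GP \citep{kim26}.

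Shorter arguments exist for neighboring problems. \citet{seeger} bounded the Kullback--Leibler divergence from the true law to a GP marginal likelihood by a log-determinant and a Hilbert space norm, and \citet{barron} showed how such bounds behave under mixing. These results concern prediction under logarithmic loss. The Donsker--Varadhan inequality turns bounds of this kind into risk bounds when the likelihood is tempered \citep{zhang,bpy}; see \citet{dalalyan} for aggregation of linear smoothers and \citet{flynn} for a log-determinant bound with a fixed GP prior. The tempering excludes the ordinary posterior, which is the object of the two theorems. Explicit calculation can handle the ordinary posterior when the hyperparameter only multiplies the covariance \citep{sniekers}, but here the eigenvectors of the covariance change with $N$ and with the bandwidth.

In this article, we apply the Donsker--Varadhan inequality to the joint law of the data and a posterior draw. If the data are generated from the prior, this is the Bayesian joint law, under which the error of a linear smoother is conditionally Gaussian and has an exponential moment bounded by a determinant. Switching to data generated from a fixed truth costs exactly the divergence studied by \citet{seeger}. The result is Proposition~\ref{prop:risk}, a risk bound for the ordinary posterior whose proof takes less than a page. Both theorems follow from it by elementary estimates.

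Several ingredients are borrowed. The principle of transferring a statement from the Bayesian joint law to a fixed truth is developed by \citet{kleijn}, using remote contiguity. Our summability condition is the usual weight condition of model selection \citep{bbm}. The log-determinant is twice the information gain of \citet{srinivas}, and bounding it through a low-rank part and a remainder of small trace follows \citet{vakili}; for Taylor approximation of the Gaussian kernel, see \citet{dommel}. From \citet{kim} we take the cosine diagonalization of the SPDE prior, the spectral cut-off of the truth, and the idea of treating all large $N$ together. The convolution approximant in Appendix~\ref{app:gpi} follows \citet{vv09}. We prove every estimate that we take from these sources. Beyond textbook facts about Gaussian vectors, relative entropy and Fourier transforms, the only result we quote is Whitney's extension theorem.

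Section~\ref{sec:priors} defines the two priors. Section~\ref{sec:theory} states the risk bound and the two theorems, and Section~\ref{sec:disc} closes with a discussion. Complete proofs are in Appendices~\ref{app:aux}--\ref{app:gpi}.

\section{Finite rank Gaussian process priors}\label{sec:priors}

The data $\cD_n$ consist of
\[
y_i=f(x_i)+\epsilon_i,\qquad \epsilon_i\overset{\mathrm{iid}}{\sim}\cN(0,\sigma^2),\qquad i=1,\dots,n,
\]
where $\sigma>0$ is known and $x_1,\dots,x_n\in[0,1]^d$ are arbitrary fixed points. The true function is $f^*$. As in \citet{kim}, errors are measured in the norm $\|u\|_n^2=n^{-1}\sum_i u(x_i)^2$.

For $N\ge1$, let $\cJ_N=\{0,\dots,N\}^d$ and $\Psi_j(x)=\prod_{r=1}^d(1-|Nx_r-j_r|)^+$ for $j\in\cJ_N$. Both priors are laws of $f=\sum_{j\in\cJ_N}w_j\Psi_j$, where $w$ is centered Gaussian given $N$ and an inverse bandwidth $\kappa$. The resolution has a fixed prior $P_2$ satisfying
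\begin{equation}\label{eq:priorN}
P_2(N\ge x)\ge a_1\exp\{-a_2(\log x)^{a_3}\}\qquad\text{for all large }x,
\end{equation}
with constants $a_1,a_2,a_3>0$. No upper bound on this tail is assumed.

The interpolant of a function $u$ is $\cI_Nu=\sum_j u(j/N)\Psi_j$. Its value at $x$ is a convex combination of the values of $u$ at the corners of a cell containing $x$. Hence
\begin{equation}\label{eq:interp}
\|\cI_Nu\|_\infty\le\|u\|_\infty,\qquad
\|\cI_Nu-u\|_\infty\le\sup_{\|x-x'\|_\infty\le1/N}|u(x)-u(x')|.
\end{equation}

\subsection{Finite element prior from the Mat\'ern SPDE}\label{ssec:spde}

In one dimension, the lumped mass matrix is $C_1=(2N)^{-1}\operatorname{diag}(1,2,\dots,2,1)$. The stiffness matrix $G_1$ is tridiagonal, with diagonal $N(1,2,\dots,2,1)$ and off-diagonal entries $-N$. In dimension $d$, set
\[
C=C_1^{\otimes d},\qquad G=\sum_{r=1}^d C_1^{\otimes(r-1)}\otimes G_1\otimes C_1^{\otimes(d-r)}.
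\]
For an integer $\beta>d/2$, the \emph{SPDE prior} takes
\[
w\mid N\sim\cN(0,Q^{-1}),\qquad Q=\kappa^{d-2\beta}\,C\,(\kappa^2I+C^{-1}G)^\beta .
\]

\subsection{Interpolation prior on a regular grid}\label{ssec:gpi}

The \emph{GP interpolation (GPI) prior} takes $f=\cI_Ng$, where, given $(\kappa,N)$, the process $g$ is centered Gaussian with covariance $\exp(-\kappa^2|x-x'|^2)$. Here and below $|\cdot|$ is the Euclidean norm. The parameter $\kappa>0$ is independent of $N$ and has a density $p_1$ satisfying
\begin{equation}\label{eq:priorkappa}
b_1\kappa^p\exp\{-D_1\kappa^d(\log\kappa)^q\}\le p_1(\kappa)\le b_2\kappa^p\exp\{-D_2\kappa^d(\log\kappa)^q\}
\qquad\text{for all large }\kappa,
\end{equation}
with constants $b_1,b_2,D_1,D_2>0$ and $p,q\ge0$.

\section{Theoretical properties of the posterior}\label{sec:theory}

We bound the posterior risk
\[
R_n=\bbE_{f^*}\int\|f-f^*\|_n^2\,d\Pi(f\mid\cD_n).
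\]
By Markov's inequality,
\begin{equation}\label{eq:contraction}
\bbE_{f^*}\Pi\big(\|f-f^*\|_n>\varepsilon_n\mid\cD_n\big)\to0
\end{equation}
whenever $R_n/\varepsilon_n^2\to0$. The notation $\lesssim$ hides a constant that may depend on $f^*$, $\alpha$, $d$, $\sigma$ and the fixed parameters of the prior, but not on $n$, $N$, $\kappa$ or the design. The letters $c,c'$ denote such constants and may change between occurrences. Throughout, $n$ is sufficiently large.

\subsection{Posterior risk under a mixture of Gaussian priors}

Only the values of $f$ at the design points enter the likelihood and the loss, so the problem lives in $\bbR^n$. Write $A\preceq B$ if $B-A$ is positive semidefinite, and put
\[
\Gamma(A)=\log\det(I+A)\qquad(A\succeq0).
\]

\begin{proposition}[Risk bound]\label{prop:risk}
Consider the model $\theta\sim\pi$, $z\mid\theta\sim\cN(0,K_\theta)$, $Y\mid z,\theta\sim\cN(z,I)$ in $\bbR^n$. Fix $z^*\in\bbR^n$, $b>0$ and $0<\lambda\le1$, and assume the following.
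\begin{enumerate}
\item[\textup{(A)}] \emph{Domination.} There are countably many matrices $B_j\succeq0$, numbers $\ell_j$, and a measurable index $\tau=\tau(\theta)$ such that
\[
K_\theta\preceq B_{\tau(\theta)}\ \text{ for all }\theta,\qquad
\sum_j e^{\Gamma(B_j)/2-\ell_j}\le1,\qquad
\int e^{\lambda\ell_{\tau(\theta)}}\,d\pi(\theta)\le e^b .
\]
\item[\textup{(B)}] \emph{Approximation.} There is a set $\Theta_0$ with $\pi(\Theta_0)\ge e^{-b}$ such that, for each $\theta\in\Theta_0$, we have $\ell_{\tau(\theta)}\le b$ and some $v\in\bbR^n$ satisfies
\[
|v-z^*|^2\le b,\qquad vv^\top\preceq bK_\theta .
\]
\end{enumerate}
Then, when $Y\sim\cN(z^*,I)$,
\[
\bbE\int|z-z^*|^2\,d\Pi(z\mid Y)\le\frac{84\,b}{\lambda}+6\log(1+|z^*|^2)+3 .
\]
\end{proposition}

Condition (A) asks for a short list of matrices with small determinants that dominate all the conditional covariances. Condition (B) asks that the truth be close to a vector of moderate Cameron--Martin norm, for a set of hyperparameters of not too small prior mass.

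To apply the proposition, define for a real or complex function $u$
\[
[u]=\sigma^{-1}\big(u(x_1),\dots,u(x_n)\big)^\top,\qquad [u]_N=[\cI_Nu],\qquad [u]_\infty=[u].
\]
Both $|[u]|^2$ and $|[u]_N|^2$ are at most $n\sigma^{-2}\|u\|_\infty^2$. We take $Y=y/\sigma$, $z=[f]$ and $z^*=[f^*]$. Since $f^*$ is bounded, (A) and (B) give
\begin{equation}\label{eq:master}
R_n\lesssim \frac{b/\lambda+\log n}{n}.
\end{equation}
In both applications $b$ is of order $m^d$, up to logarithms, where
\begin{equation}\label{eq:m}
m=n^{1/(2\alpha+d)},\qquad nm^{-2\alpha}=m^d,\qquad m^d/n=n^{-2\alpha/(2\alpha+d)}.
\end{equation}

\subsection{Posterior contraction rate under the SPDE prior}

Let $e_0=1$ and $e_l(t)=\sqrt2\cos(l\pi t)$ for $l\ge1$, and let $e_k(x)=\prod_re_{k_r}(x_r)$ for $k\in\bbN_0^d$. Fix an even function $S:\bbR\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. For $u=\sum_ku_ke_k$, put $S_ju=\sum_kS(2^{-j}\pi|k|)u_ke_k$. The class $\Besov$ consists of those $u$ for which $\sup_{j\ge1}2^{\alpha j}\|S_ju-u\|_\infty<\infty$.

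\begin{theorem}[SPDE prior]\label{thm:spde}
Let $0<\alpha<\beta-d/2$ and $f^*\in\Besov$. For the prior of Section~\ref{ssec:spde}, assume \eqref{eq:priorN} and take
\[
\kappa=n^{\frac{\beta-d/2-\alpha}{(2\alpha+d)(\beta-d/2)}}.
\]
Then $R_n\lesssim n^{-2\alpha/(2\alpha+d)}$. In particular, \eqref{eq:contraction} holds with $\varepsilon_n=n^{-\alpha/(2\alpha+d)}(\log n)^{\gamma}$ for every $\gamma>0$.
\end{theorem}

This contains Theorem 3.3 of \citet{kim}, which gives \eqref{eq:contraction} for some power of the logarithm. The proof, in Appendix~\ref{app:spde}, writes the covariance as a sum of rank-one matrices, one for each cosine. Subadditivity of $\Gamma$ then bounds the determinant at every resolution at once.

\subsection{Posterior contraction rate under the interpolation prior}

Let $\underline\alpha$ be the largest integer strictly below $\alpha$. The space $C^\alpha$ consists of the functions with bounded derivatives up to order $\underline\alpha$ whose derivatives of order $\underline\alpha$ are H\"older continuous with exponent $\alpha-\underline\alpha$.

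\begin{theorem}[GPI prior]\label{thm:gpi}
Let $\alpha>0$ and $f^*\in C^\alpha[0,1]^d$. For the prior of Section~\ref{ssec:gpi}, assume \eqref{eq:priorN} and \eqref{eq:priorkappa}. Then
\[
R_n\lesssim n^{-2\alpha/(2\alpha+d)}(\log n)^{2\gamma_0},\qquad 2\gamma_0=d+1+\max(d+1,q).
\]
In particular, \eqref{eq:contraction} holds with $\varepsilon_n=n^{-\alpha/(2\alpha+d)}(\log n)^{\gamma}$ for every $\gamma>\gamma_0$.
\end{theorem}

This contains Theorem 3.4 of \citet{kim}. The proof, in Appendix~\ref{app:gpi}, writes the covariance as an average over plane waves with frequencies of order $\kappa$. Such a wave is close to its Taylor polynomial of degree about $\kappa\log n$, so the covariance is nearly supported on a space of dimension about $(\kappa\log n)^d$.

\section{Discussion}\label{sec:disc}

The proofs show why the prior on $N$ needs no upper tail condition. Interpolation does not increase the supremum norm, so the determinant bounds hold uniformly in $N$. Beyond a polynomial threshold, a single matrix dominates all resolutions, so the unknown resolution adds only a logarithmic term to $\ell_j$. The lower tail condition \eqref{eq:priorN} is used only to give weight to the event $N\ge n^2$, or $N\ge n$.

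The argument relies on Gaussian errors and on the empirical norm, which is the setting of the original theorems. It does not replace the general theory for other likelihoods. We have also made no attempt to optimize the exponent $\gamma_0$.

\appendix

\section{Auxiliary results}\label{app:aux}

\subsection{Matrix inequalities}

\begin{lemma}\label{lem:matrix}
Let $A,B\succeq0$ and $v\in\bbR^n$.
\begin{enumerate}
\item[\textup{(i)}] $\Gamma(A)\le\Gamma(A+B)\le\Gamma(A)+\Gamma(B)$. Also $\Gamma(vv^\top)=\log(1+|v|^2)$ and $\Gamma(B)\le\tr B$.
\item[\textup{(ii)}] If $vv^\top\preceq bA$ with $b>0$, then $v^\top(I+A)^{-1}v\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increment $\Gamma(A+vv^\top)-\Gamma(A)=\log\{1+v^\top(I+A)^{-1}v\}$ lies between $0$ and $\log(1+|v|^2)$. Adding the rank-one terms of the spectral decomposition of $B$ one at a time gives the first claim of (i). The other two are immediate from the eigenvalues. For (ii), put $u=(I+A)^{-1}v$. Then $(u^\top v)^2\le b\,u^\top Au\le b\,u^\top v$.
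\end{proof}

\subsection{Proof of Proposition~\ref{prop:risk}}

Let $\bbP$ be the joint law of $(\theta,z,Y)$ under the Bayesian model. Let $\bbP^*$ be the law obtained by drawing $Y\sim\cN(z^*,I)$ and then drawing $(\theta,z)$ from the posterior given $Y$. With $\bbE$ and $\bbE^*$ the corresponding expectations, we must bound $\bbE^*|z-z^*|^2$. Note that (A) implies $\ell_j\ge\Gamma(B_j)/2\ge0$.

\medskip\noindent\textbf{Step 1: the change of measure.}
For $\theta\in\Theta_0$ we have $\Gamma(K_\theta)\le2\ell_{\tau(\theta)}\le2b$. By Lemma~\ref{lem:matrix}(ii),
\[
z^{*\top}(I+K_\theta)^{-1}z^*\le2|z^*-v|^2+2v^\top(I+K_\theta)^{-1}v\le4b .
\]
Therefore
\[
\KL\big(\cN(z^*,I)\,\big\|\,\cN(0,I+K_\theta)\big)
=\tfrac12\big\{\Gamma(K_\theta)+z^{*\top}(I+K_\theta)^{-1}z^*+\tr(I+K_\theta)^{-1}-n\big\}\le3b .
\]
The laws $\bbP^*$ and $\bbP$ have the same conditional distribution given $Y$, so their divergence equals that of their $Y$-marginals. The $Y$-marginal of $\bbP$ is at least $e^{-b}\int\cN(0,I+K_\theta)\,d\pi(\theta\mid\Theta_0)$. Convexity of the divergence thus gives $\KL(\bbP^*\|\bbP)\le4b$.

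Jensen's inequality, applied under $\bbP^*$ to $e^T\,d\bbP/d\bbP^*$, now gives the Donsker--Varadhan bound
\begin{equation}\label{eq:dv}
\bbE^*T\le4b+\log\bbE e^T
\end{equation}
for any $T$ whose negative part is $\bbP^*$-integrable. The choice $T=\lambda\ell_\tau$ yields
\begin{equation}\label{eq:ell}
\bbE^*\ell_\tau\le5b/\lambda .
\end{equation}

\medskip\noindent\textbf{Step 2: comparison with a linear smoother.}
Put
\[
\tilde B_j=B_j+z^*z^{*\top},\qquad H_j=I-(I+\tilde B_j)^{-1},\qquad L=\log(1+|z^*|^2).
\]
Then $0\preceq H_j\prec I$. If $X\sim\cN(0,\Sigma)$ with $\Sigma\preceq H_j$, Lemma~\ref{lem:matrix}(i) gives
\begin{equation}\label{eq:mgf}
\bbE e^{|X|^2/2}=\det(I-\Sigma)^{-1/2}\le\det(I-H_j)^{-1/2}=e^{\Gamma(\tilde B_j)/2}\le e^{\Gamma(B_j)/2+L/2}.
\end{equation}
We bound the three terms of
\begin{equation}\label{eq:split}
z-z^*=(z-H_\tau Y)+H_\tau(Y-z^*)-(I-H_\tau)z^* .
\end{equation}

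Under $\bbP$ and given $\theta$, the first term equals $(I-H_\tau)z-H_\tau(Y-z)$. It is centered Gaussian with covariance
\[
(I-H_\tau)K_\theta(I-H_\tau)+H_\tau^2\preceq(I-H_\tau)\tilde B_\tau(I-H_\tau)+H_\tau^2=H_\tau .
\]
Hence $T=|z-H_\tau Y|^2/2-\ell_\tau$ satisfies $\bbE e^T\le e^{L/2}$ by \eqref{eq:mgf}. From \eqref{eq:dv},
\[
\bbE^*|z-H_\tau Y|^2\le8b+2\bbE^*\ell_\tau+L .
\]

Under $\bbP^*$ and for fixed $j$, the vector $H_j(Y-z^*)$ is centered Gaussian with covariance $H_j^2\preceq H_j$. By \eqref{eq:mgf} and (A),
\[
\bbE^*e^{|H_\tau(Y-z^*)|^2/2-\ell_\tau}\le\sum_j\bbE^*e^{|H_j(Y-z^*)|^2/2-\ell_j}\le e^{L/2}.
\]
Jensen's inequality gives $\bbE^*|H_\tau(Y-z^*)|^2\le2\bbE^*\ell_\tau+L$.

Finally, $|(I-H_j)z^*|^2\le z^{*\top}(I+\tilde B_j)^{-1}z^*\le1$ by Lemma~\ref{lem:matrix}(ii). Inserting the three bounds into \eqref{eq:split} and using \eqref{eq:ell},
\[
\bbE^*|z-z^*|^2\le3\big(8b+4\bbE^*\ell_\tau+2L+1\big)\le84b/\lambda+6L+3. \tag*{$\square$}
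\]

\section{Proof of Theorem~\ref{thm:spde}}\label{app:spde}

Here $\theta=N$, and $K_N$ is the covariance of $[f]$ given $N$. Put $\Lambda_k=\kappa^{d-2\beta}(\kappa^2+\pi^2|k|^2)^\beta$. The choice of $\kappa$ says that $\kappa^{\beta-d/2}=m^{\beta-d/2-\alpha}$. Hence $1\le\kappa\le m$ and $n\kappa^{2\beta-d}=m^{2\beta}$, so that
\begin{equation}\label{eq:Lambda}
n/\Lambda_k\le m^{2\beta}(1+|k|^2)^{-\beta}.
\end{equation}
By \eqref{eq:interp}, we also have
\begin{equation}\label{eq:ek}
\|\cI_Ne_k-e_k\|_\infty\lesssim\min(1,|k|/N).
\end{equation}

\subsection{Technical lemmas}

The first lemma is the diagonalization of a second difference by the discrete cosine transform; see \citet{strang} and \citet{kim}.

\begin{lemma}\label{lem:dct}
For every $N\ge1$,
\[
K_N=\sum_{k\in\cJ_N}s_k\,[e_k]_N[e_k]_N^\top,\qquad\text{where}\quad 2^{-d}\le s_k\Lambda_k\le(\pi/2)^{2\beta}.
\]
\end{lemma}

\begin{proof}
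Let $v_k$ be the vector of grid values of $e_k$. In one dimension,
\[
(C_1^{-1}G_1w)_i=N^2(2w_i-w_{i-1}-w_{i+1}),\qquad\text{with } w_{-1}=w_1,\ w_{N+1}=w_{N-1}.
\]
Since $\cos(k\pi t)$ is even about $0$ and about $1$, the vector $v_k$ is an eigenvector for $0\le k\le N$, with eigenvalue $4N^2\sin^2(k\pi/2N)\in[4k^2,\pi^2k^2]$. These eigenvalues are distinct and $G_1$ is symmetric, so the $v_k$ are $C_1$-orthogonal. The number $v_k^\top C_1v_k$ is the trapezoidal sum of $e_k^2$, and $e_k^2(t)=1+\cos(2k\pi t)$ for $k\ge1$. It therefore equals $1$ for $k<N$ and $2$ for $k=N$.

Taking tensor products, $(v_k)_{k\in\cJ_N}$ is a $C$-orthogonal basis with $1\le v_k^\top Cv_k\le2^d$. Moreover $Qv_k=\tilde\Lambda_kCv_k$ with $(2/\pi)^{2\beta}\Lambda_k\le\tilde\Lambda_k\le\Lambda_k$. Thus $Q^{-1}=\sum_ks_kv_kv_k^\top$ with $s_k^{-1}=\tilde\Lambda_k\,v_k^\top Cv_k$, as one checks on the basis $(Cv_k)$. The linear map $w\mapsto[\sum_jw_j\Psi_j]$ sends $v_k$ to $[e_k]_N$, which gives the claim.
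\end{proof}

\begin{lemma}\label{lem:spdeapprox}
For $N\ge n^2$, there is $v\in\bbR^n$ with $|v-z^*|^2\lesssim m^d$ and $vv^\top\preceq cm^dK_N$.
\end{lemma}

\begin{proof}
Choose $J\ge1$ with $m\le2^J\le2m$, and let $h=S_Jf^*=\sum_kh_ke_k$ and $v=[h]_N$. Then $\|h-f^*\|_\infty\lesssim m^{-\alpha}$. The coefficients $h_k$ are bounded by $\|f^*\|_{L^2}$ and vanish unless $|k|\le m$. In particular, all frequencies of $h$ lie in $\cJ_N$. By \eqref{eq:ek},
\[
\|\cI_Nh-h\|_\infty\lesssim m^{d+1}/N\le m^{-\alpha},
\]
since $N\ge m^{4\alpha+2d}$. Hence $|v-z^*|^2\lesssim nm^{-2\alpha}=m^d$.

Write $h$ as the sum of $S_1f^*$ and the blocks $(S_j-S_{j-1})f^*$ for $2\le j\le J$. The $j$th term has $L^2$ norm $\lesssim2^{-\alpha j}$ and frequencies $\pi|k|\le2^j$. By the triangle inequality and $\beta>\alpha$,
\[
\Big(\sum_k\Lambda_kh_k^2\Big)^{1/2}
\lesssim\kappa^{d/2-\beta}\sum_{j=1}^J(\kappa^\beta+2^{\beta j})2^{-\alpha j}
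\lesssim\kappa^{d/2}+\kappa^{d/2-\beta}m^{\beta-\alpha}\le2m^{d/2}.
\]
For $u\in\bbR^n$, Cauchy--Schwarz and Lemma~\ref{lem:dct} now give
\[
(u^\top v)^2\le\sum_{k\in\cJ_N}\frac{h_k^2}{s_k}\sum_{k\in\cJ_N}s_k\big(u^\top[e_k]_N\big)^2\lesssim m^d\,u^\top K_Nu. \qedhere
\]
\end{proof}

\subsection{Main proof}

\textbf{Domination.}
For any constant $c$, comparison of \eqref{eq:Lambda} with an integral gives
\begin{equation}\label{eq:logsum}
\sum_{k\in\bbN_0^d}\log(1+cn/\Lambda_k)\le\int_{\bbR^d}\log\big\{1+c'(m/|\omega|)^{2\beta}\big\}\,d\omega\lesssim m^d .
\end{equation}
The last step is the substitution $\omega\mapsto m\omega$; the integral converges because $2\beta>d$. Since $|[e_k]_N|^2\lesssim n$, Lemmas~\ref{lem:matrix}(i) and~\ref{lem:dct} show that $\Gamma(K_N)\lesssim m^d$ for every $N$.

Let $N_0=n^{4\beta+2}$. For $N\le N_0$, take $\tau(N)=N$ and $B_N=K_N$. For $N>N_0$, take $\tau(N)=\infty$. In that case \eqref{eq:Lambda}, \eqref{eq:ek} and $\min(1,x)^2\le x^{1/2}$ give
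\[
\sum_{k\in\cJ_N}s_k\big|[e_k]_N-[e_k]\big|^2\lesssim m^{2\beta}N^{-1/2}\sum_{k\in\bbN_0^d}\frac{|k|^{1/2}}{(1+|k|^2)^{\beta}}\lesssim\frac1n .
\]
The series converges because $2\beta-d$ is a positive integer. Using $(u+u')(u+u')^\top\preceq2uu^\top+2|u'|^2I$ in Lemma~\ref{lem:dct}, we obtain for all $N>N_0$
\[
K_N\preceq B_\infty:=c\sum_{k\in\bbN_0^d}\Lambda_k^{-1}[e_k][e_k]^\top+\frac cn I .
\]
Lemma~\ref{lem:matrix}(i) and \eqref{eq:logsum} show that $\Gamma(B_\infty)\lesssim m^d$ as well. Give all $N_0+1$ indices the same value
\[
\ell=\tfrac12\max_j\Gamma(B_j)+\log(N_0+1)\lesssim m^d .
\]
Then (A) holds with $\lambda=1$ and any $b\ge\ell$.

\medskip\noindent\textbf{Approximation.}
Let $\Theta_0=\{N\ge n^2\}$. By \eqref{eq:priorN}, $-\log P_2(\Theta_0)\lesssim(\log n)^{a_3}\lesssim m^d$. By Lemma~\ref{lem:spdeapprox}, (B) holds with $b=cm^d$ for a large enough constant $c$. The theorem follows from \eqref{eq:master} and \eqref{eq:m}. \hfill$\square$

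\section{Proof of Theorem~\ref{thm:gpi}}\label{app:gpi}

Here $\theta=(\kappa,N)$. Let $\varphi_\omega(x)=e^{\mathrm i\omega^\top x}$, and let $\rho_\kappa$ be the density of $\cN(0,2\kappa^2I_d)$. The covariance of $g$ is $\int\varphi_\omega(x)\overline{\varphi_\omega(x')}\rho_\kappa(\omega)\,d\omega$. Hence the covariance $K_\theta$ of $[g]_N$ satisfies
\begin{equation}\label{eq:spectral}
u^\top K_\theta u=\int\big|u^\top[\varphi_\omega]_N\big|^2\rho_\kappa(\omega)\,d\omega,\qquad u\in\bbR^n .
\end{equation}

\subsection{Technical lemmas}

For an integer $r\ge1$, put $t_r=\lceil r\log n\rceil$. For $M\in\{1,\dots,nt_r\}\cup\{\infty\}$, let $P_{r,M}$ be the orthogonal projection of $\bbR^n$ onto
\[
\big\{[T]_M:\ T\text{ a real polynomial of degree less than }t_r\big\}.
\]
Its rank is at most $t_r^d$. Define $\tau(\kappa,N)=(r,M)$ by taking $r=\lceil\kappa\rceil$, with $M=N$ if $N\le nt_r$ and $M=\infty$ otherwise.

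\begin{lemma}\label{lem:taylor}
There is a constant $c$ such that $K_\theta\preceq c\,(nP_{\tau(\theta)}+n^{-1}I)$ for all $\theta$.
\end{lemma}

\begin{proof}
Write $t=t_r$ and $P=P_{r,M}$, and let $T_\omega(x)=\sum_{s<t}(\mathrm i\omega^\top x)^s/s!$. Then $(I-P)[T_\omega]_M=0$. Suppose first that $\|\omega\|_1\le t/e^2$. Since $t!\ge(t/e)^t$,
\[
\|\varphi_\omega-T_\omega\|_\infty\le(t/e^2)^t/t!\le e^{-t}\le1/n .
\]
If $M=N$, then \eqref{eq:interp} gives $\|\cI_N\varphi_\omega-\cI_NT_\omega\|_\infty\le1/n$. If $M=\infty$, it gives $\|\cI_N\varphi_\omega-T_\omega\|_\infty\le t/N+1/n\le2/n$. In both cases $|(I-P)[\varphi_\omega]_N|^2\lesssim1/n$.

For the remaining $\omega$ we use $|[\varphi_\omega]_N|^2\le n/\sigma^2$. As $t/\kappa\ge\log n$, a union bound over the coordinates shows that their total $\rho_\kappa$-probability is at most
\[
2d\exp\{-(\log n)^2/(4e^4d^2)\}\lesssim n^{-2}.
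\]
Consequently $\int|(I-P)[\varphi_\omega]_N|^2\rho_\kappa(\omega)\,d\omega\lesssim1/n$. To finish, integrate the inequality
\[
\big|u^\top[\varphi_\omega]_N\big|^2\le2n\sigma^{-2}|Pu|^2+2|u|^2\big|(I-P)[\varphi_\omega]_N\big|^2
\]
against $\rho_\kappa$ and use \eqref{eq:spectral}.
\end{proof}

\begin{lemma}\label{lem:gpiapprox}
For $m\le\kappa\le2m$ and $N\ge n$, there is $v\in\bbR^n$ with $|v-z^*|^2\lesssim m^d$ and $vv^\top\preceq cm^dK_\theta$.
\end{lemma}

\begin{proof}
By Whitney's extension theorem \citep[Chapter VI, Theorem 4]{stein} and multiplication by a smooth cut-off, $f^*$ is the restriction of a compactly supported $F\in C^\alpha(\bbR^d)$. Fix a real Schwartz function $\psi$ whose Fourier transform is supported in the unit ball and equals $1$ near the origin. Then $\int\psi=1$, and all moments of $\psi$ of positive order vanish. Set
\[
h(x)=\int F(x-y/m)\,\psi(y)\,dy,\qquad v=[h]_N .
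\]
Expanding $F$ about $x$ to order $\underline\alpha$ gives $\|h-F\|_\infty\lesssim m^{-\alpha}\int|y|^\alpha|\psi(y)|\,dy\lesssim m^{-\alpha}$. By \eqref{eq:interp}, on the unit cube,
\[
\|\cI_Nh-f^*\|_\infty\le\|h-f^*\|_\infty+\|\cI_Nf^*-f^*\|_\infty\lesssim m^{-\alpha}+N^{-\min(\alpha,1)}\lesssim m^{-\alpha}.
\]
Hence $|v-z^*|^2\lesssim m^d$.

By Fourier inversion, $h=\int_{|\omega|\le m}a(\omega)\varphi_\omega\,d\omega$ with $a(\omega)=(2\pi)^{-d}\hat F(\omega)\hat\psi(\omega/m)$. Plancherel's identity gives $\int|a|^2\lesssim1$. For $|\omega|\le m$ we have
\[
\rho_\kappa(\omega)=(4\pi\kappa^2)^{-d/2}e^{-|\omega|^2/(4\kappa^2)}\gtrsim m^{-d}.
\]
Cauchy--Schwarz and \eqref{eq:spectral} therefore give, for $u\in\bbR^n$,
\[
(u^\top v)^2\le\Big(\int_{|\omega|\le m}\frac{|a(\omega)|^2}{\rho_\kappa(\omega)}\,d\omega\Big)\,u^\top K_\theta u\lesssim m^d\,u^\top K_\theta u. \qedhere
\]
\end{proof}

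\subsection{Main proof}

\textbf{Domination.}
Let $B_{r,M}=c\,(nP_{r,M}+n^{-1}I)$, with $c$ from Lemma~\ref{lem:taylor}. By Lemma~\ref{lem:matrix}(i), $\Gamma(B_{r,M})\le t_r^d\log(1+cn)+c$. So there is a constant $c_0$, independent of $r$, $M$ and $n$, such that
\[
\tfrac12\Gamma(B_{r,M})+\log(nt_r+1)+r\le\ell_{r,M}:=c_0\,r^d(\log n)^{d+1}.
\]
For each $r$ there are $nt_r+1$ values of $M$. Hence the sum in (A) is at most $\sum_{r\ge1}e^{-r}<1$. By the upper bound in \eqref{eq:priorkappa}, there is $\eta>0$ with $\int e^{\eta\lceil\kappa\rceil^d}p_1(\kappa)\,d\kappa<\infty$. Thus (A) holds with
\[
\lambda=\frac{\eta}{c_0(\log n)^{d+1}}
\]
and any $b$ larger than a fixed constant.

\medskip\noindent\textbf{Approximation.}
Let $\Theta_0=\{m\le\kappa\le2m,\ N\ge n\}$. On this set $\ell_\tau\lesssim m^d(\log n)^{d+1}$. By independence, \eqref{eq:priorN} and the lower bound in \eqref{eq:priorkappa},
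\[
-\log\pi(\Theta_0)\lesssim m^d(\log n)^q+(\log n)^{a_3}.
\]
By Lemma~\ref{lem:gpiapprox}, (B) holds with $b=cm^d(\log n)^{\max(d+1,q)}$ for a large enough constant $c$. Then $b/\lambda\lesssim m^d(\log n)^{2\gamma_0}$, and the theorem follows from \eqref{eq:master} and \eqref{eq:m}. \hfill$\square$

\end{document}
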